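\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\F}{\mathbb F}
\newcommand{\fit}[1]{\mathbf F(#1)}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bS}{\mathbf S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}

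\begin{document}

\title{On the rho-sigma problem for Brauer characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho_p(G)$ be the set of primes dividing the degrees of the irreducible
$p$-Brauer characters of a finite group $G$, and suppose that no single degree
has more than $s$ prime divisors, where $s\ge2$. The modular form of Huppert's
$\rho$-$\sigma$ problem asks whether $|\rho_p(G)|$ is bounded in terms of $s$,
and whether the bound is linear once $p$ is fixed. We answer both questions.
For every fixed prime $p$ there is not even a polynomial bound: general linear
groups give $|\rho_p(G)|\ge\exp(s^{1/50})$ for all large $s$. On the other hand,
$|\rho_p(G)|\le s^{Cs}$ holds for all $G$ and all $p$, with an absolute constant
$C$, and this is best possible apart from the value of $C$. For $p$-solvable
groups we obtain a linear bound.
\end{abstract}

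\maketitle

\section{Introduction}

If many primes occur in the character degrees of a finite group $G$, must many
of them occur together in one degree? Write $\rho(G)$ for the set of primes that
occur, and $\sigma(G)$ for the largest number of primes in a single degree.
B.~Huppert conjectured that $|\rho(G)|\le3\sigma(G)$, with $2$ in place of $3$
for solvable groups. O.~Manz and T.R.~Wolf (\cite{MW0}) proved that
$|\rho(G)|\le3\sigma(G)+2$ in the solvable case, and Z.~Akhlaghi, S.~Dolfi and
E.~Pacifici (\cite{ADP}) removed the additive constant. For arbitrary groups, a
bound in terms of $\sigma(G)$ was found by A.~Moret\'o (\cite{Mo}), and a linear
one by C.~Casolo and S.~Dolfi (\cite{CD}). The analogous problems for class
sizes and for element orders have linear and polynomial bounds, respectively
(see \cite{CD} and \cite{JK}).

This paper deals with the same problem in prime characteristic. Let $\IBr(G)$ be
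the set of irreducible Brauer characters of $G$ for the prime $p$, and let
$\cd_p(G)$ be the set of their degrees. With $\pi(d)$ standing for the set of
prime divisors of $d$, put
\[
\rho_p(G)=\bigcup_{d\in\cd_p(G)}\pi(d)
\qquad\text{and}\qquad
\sigma_p(G)=\max_{d\in\cd_p(G)}|\pi(d)|.
\]
For solvable groups the modular problem goes back to Manz and Wolf
(\cite{MW0}). For arbitrary groups, the familiar example of $\SL_2(p)$
(Example~\ref{ex}) excludes a polynomial bound that is independent of $p$. This
leaves two questions. Is there a linear, or at least polynomial, bound for each
fixed $p$? Is $|\rho_p(G)|$ bounded by any function of $\sigma_p(G)$? We know of
no earlier answer to either. The difficulty is that Brauer degrees need not
divide $|G|$, and that they are unknown for most simple groups.

The first question has a negative answer in every characteristic.

\begin{ThmA}
Let $p$ be any prime. For every sufficiently large integer $s$ there is a group
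$G=\GL_n(q)$, where $q\equiv1\pmod p$ is a prime, such that
\[
\sigma_p(G)\le s\qquad\text{and}\qquad|\rho_p(G)|\ge\exp(s^{1/50}).
\]
\end{ThmA}

Nothing of this kind happens in $p$-solvable groups.

\begin{ThmB}
If $G$ is a finite $p$-solvable group, then $|\rho_p(G)|\le11\sigma_p(G)+3$.
\end{ThmB}

We claim no novelty for the solvable case of Theorem~B, which is proved here for
completeness, and we have not tried to optimize the constants. Our last result
answers the second question.

\begin{ThmC}
There is an absolute constant $C$ with the following property. If $G$ is a
finite group, $p$ is a prime and $\sigma_p(G)\le s$, where $s\ge2$, then
\[
|\rho_p(G)|\le s^{Cs}.
\]
\end{ThmC}

The shape of this bound cannot be improved.

\begin{example}\label{ex}
It is well known that $\cd_p(\SL_2(p))=\{1,2,\dots,p\}$. Let $N$ be the product
of the first $s+1$ primes, and choose a prime $p$ with $N/2<p<N$. For
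$G=\SL_2(p)$ we have $\sigma_p(G)\le s$, whereas the prime number theorem gives
$|\rho_p(G)|=s^{(1+o(1))s}$.
\end{example}

Thus the best bound valid in all characteristics is $\exp(\Theta(s\log s))$. For
a fixed $p$ and large $s$ the best bound lies between $\exp(s^{1/50})$ and
$s^{Cs}$; we do not determine it more precisely. Theorems~B and~C depend on the
classification of finite simple groups, while Theorem~A does not. Apart from
algebraic groups, all groups below are finite.

\section{Preliminaries}

We write $\pi(G)=\pi(|G|)$. By Clifford's theorem, $\sigma_p$ does not increase
on passing to quotients or to subnormal subgroups. Moreover, if
$A\trianglelefteq G$, then the length of each $G$-orbit on $\IBr(A)$ divides a
member of $\cd_p(G)$. In any action, the length of the orbit of a point under a
subnormal subgroup divides the length of its orbit under the whole group. These
facts will be used without comment.

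We also use the following remark, referred to as \emph{averaging}. If a random
integer never has more than $s$ prime divisors, then at most $s/\epsilon$ primes
divide it with probability at least $\epsilon$.

The universal covering group of a non-abelian simple group $S$ is denoted by
$\widetilde S$.

\begin{lemma}\label{clifford}
Let $N\trianglelefteq G$, and let $\varphi\in\IBr(G)$ lie over
$\theta\in\IBr(N)$. Then $\varphi(1)/\theta(1)$ is a product of primes in
$\pi(G/N)$ and of members of the sets $\cd_p(\widetilde S)$, where $S$ runs over
the non-abelian simple sections of $G/N$.
\end{lemma}

\begin{proof}
If $I$ is the inertia group of $\theta$, then $\varphi(1)/\theta(1)$ is $|G:I|$
times the degree of an irreducible projective representation of $I/N$ over
$\overline\F_p$. So it suffices to factor, in the corresponding way, the degree
$d$ of an irreducible projective representation of a group $X$. This is clear if
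$X$ is trivial or simple. If $Y$ is a proper non-trivial normal subgroup of $X$,
Clifford theory gives $d=|X:J|\,d_1d_2$, where $Y\le J\le X$ and $d_1$, $d_2$
are degrees of irreducible projective representations of $Y$ and $J/Y$. Now use
induction.
\end{proof}

We need three known results on set-stabilizers. Part (a) follows from
\cite[Proposition~2.2]{ADP}, which extends \cite[Proposition~1]{CD}. Part (b)
follows from \cite[Proposition~4.3]{ADP}, and part (c) from \cite{Ca}.

\begin{proposition}\label{perm}
Let $X$ be a permutation group on $\Omega$.
\begin{enumerate}[\upshape(a)]
\item There are disjoint subsets $\Gamma,\Delta$ of $\Omega$ such that
$|X:X_\Gamma\cap X_\Delta|$ is divisible by at least half of the primes in
$\pi(X)$.
\item If $X$ is solvable, there is $\Delta\subseteq\Omega$ such that
$|X:X_\Delta|$ is divisible by every prime in $\pi(X)-\{2,3\}$.
\item If $X$ is primitive and does not contain the alternating group, and
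$|\Omega|$ exceeds an absolute constant, then at least half of the subsets of
$\Omega$ have trivial stabilizer.
\end{enumerate}
\end{proposition}

Let $V$ be a finite completely reducible $X$-module, possibly of mixed
characteristic. Each irreducible summand is induced from a primitive module.
Hence we can write
\begin{equation}\label{dec}
V=\bigoplus_{j\in\Omega}W_j,
\end{equation}
where $X$ permutes the $W_j$, and the stabilizer of $W_j$ induces on it an
irreducible primitive linear group $L_j$. If the non-zero components of $v\in V$
are those indexed by $\Delta$, we say that $v$ has \emph{support} $\Delta$; its
stabilizer then lies in $X_\Delta$.

Finally, a finite $\ell$-subgroup of $\GL_d$ over an algebraically closed field
of characteristic different from $\ell$ is monomial. Consequently
\begin{equation}\label{rank}
\text{every section of such a subgroup is generated by $2d$ elements.}
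\end{equation}

\section{Fixed characteristic: a proof of Theorem A}

In this section $p$ is fixed, and implied constants may depend on $p$. The
Brauer degrees of $\GL_n(q)$, for $q\equiv1\pmod p$, are values of certain
polynomials. Without computing these polynomials, we show that they have very
many distinct complex roots. We then choose $q$ suitably.

For partitions $\lambda,\mu$ of $m$, let $d_{\lambda\mu}$ be the multiplicity of
the simple module $L(\mu')$ in the Weyl module $\Delta(\lambda')$ of
$\GL_m(\overline\F_p)$. Then $d_{\lambda\lambda}=1$, and $d_{\lambda\mu}=0$
unless $\mu\trianglerighteq\lambda$ in the dominance order. Let
$(c_{\lambda\mu})$ be the inverse of the matrix $(d_{\lambda\mu})$. Put
$(z)_m=\prod_{h=1}^m(z^h-1)$. If $\lambda$ has at most $k$ parts, set
$\delta=(k-1,\dots,1,0)$ and $x=\lambda+\delta$, and define
\begin{equation}\label{unip}
u_\lambda(z)=\frac{(z)_m\prod_{i<j}(z^{x_i}-z^{x_j})}
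{z^{\binom k3}\prod_i(z)_{x_i}},
\qquad
f_\lambda(z)=\sum_{\mu\trianglerighteq\lambda}c_{\lambda\mu}u_\mu(z).
\end{equation}
Here $u_\lambda$ is the degree polynomial of a unipotent character. It is
independent of $k$, it is a power of $z$ times a product of cyclotomic
polynomials, and its degree is $(m^2-\sum\lambda_i^2)/2$. So $f_\lambda$ is a
monic integer polynomial of that degree, and $f_{(m)}=1$.

We use the following theorem of R.~Dipper and G.~James (\cite{DJ}; see also
\cite[\S\S3.5, 4.4]{BDK}). Let $q\equiv1\pmod p$. Then $\IBr(\GL_n(q))$ is
labelled by the sets of pairs $\{(a_i,\lambda^i)\}$, where the $a_i$ represent
distinct Galois orbits over $\F_q$ of $p'$-elements of $\overline\F_q^\times$,
of lengths $e_i$, and the $\lambda^i$ are non-empty partitions with
$\sum e_i|\lambda^i|=n$. The corresponding degree is
\begin{equation}\label{DJ}
(q)_n\prod_i\frac{f_{\lambda^i}(q^{e_i})}{(q^{e_i})_{|\lambda^i|}}.
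\end{equation}

For $\mu\trianglerighteq\lambda$ put $b_i=\sum_{j\le i}(\mu_j-\lambda_j)\ge0$
and $\hgt(\mu-\lambda)=\sum_ib_i$. The use of tilting modules in part (b) of the
next lemma follows K.~Erdmann (\cite{Er}).

\begin{lemma}\label{tilt}
Let $\lambda$ be a partition of $m$ with at most $k$ parts.
\begin{enumerate}[\upshape(a)]
\item The sum of the $|c_{\lambda\mu}|$ over all $\mu$ with
$\hgt(\mu-\lambda)=h$ is at most $(2km)^h$.
\item Suppose that $p\nmid k$, let $P$ be a power of $p$, and write
$\hat\mu=P(\mu+\delta)-\delta$. Then
$f_{\hat\lambda}=\sum_\mu c_{\lambda\mu}u_{\hat\mu}$.
\item If the last two entries of $\lambda\in\mathbb Z^k$ are $p-1,1$, and
$\lambda^+$ is obtained by replacing them with $p,0$, then
$c_{\lambda\lambda^+}=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[\S3]{Do}, $d_{\lambda\mu}$ is the multiplicity of $\nabla(\lambda)$ in
a good filtration of the tilting module $T(\mu)$ of $\GL_k$. Also, $T(\mu)$ is a
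summand of the tensor product of the exterior powers $\Lambda^{\mu'_j}$ of the
natural module.

(a) This tensor product has a weight basis indexed by the fillings of the
diagram of $\mu$ by $1,\dots,k$ with strictly increasing columns. A filling of
weight $\nu$, with $\hgt(\mu-\nu)=h$, arises from the filling having $i$
throughout row $i$ by adding a total of $h$ to the entries. Hence
$\sum_\nu d_{\nu\mu}\le m^h$, the sum being over all such $\nu$. Expand the
inverse of a unitriangular matrix as an alternating sum over chains, and group
the chains according to the composition of $h$ formed by their successive
heights. This gives $|c_{\lambda\mu}|\le(2m)^h$. For given $\lambda$ and $h$
there are at most $k^h$ choices of $\mu$.

(b) Let $\mathrm{St}=L((P-1)\delta)$, and let $[P]$ denote the Frobenius twist.
We have $T(\hat\mu)=\mathrm{St}\otimes T(\mu)^{[P]}$ and
$\nabla(\hat\lambda)=\mathrm{St}\otimes\nabla(\lambda)^{[P]}$
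(\cite[II.E.9, II.3.19]{J}), so $d_{\hat\lambda\hat\mu}=d_{\lambda\mu}$. If
$d_{\hat\lambda\nu}\ne0$, then $\nu$ lies in the Steinberg component for $\SL_k$
(\cite[II.10.5]{J}). That is, the entries of $\nu+\delta$ are congruent modulo
$P$. Their sum is divisible by $P$ and $p\nmid k$, so $\nu=\hat\mu$ for some
$\mu$. Thus $u_{\hat\lambda}=\sum_\mu d_{\lambda\mu}f_{\hat\mu}$ for all
$\lambda$, and we invert these equations.

(c) As $\lambda^+-\lambda$ is a simple root,
$c_{\lambda\lambda^+}=-d_{\lambda\lambda^+}$. By truncation to a Levi subgroup
(\cite[\S1]{Do}), $d_{\lambda\lambda^+}$ is the multiplicity of $\nabla(p-1,1)$
in the $\GL_2$-module $T(p,0)$, which is $1$.
\end{proof}

\begin{proposition}\label{roots}
If $P$ is a sufficiently large power of $p$, then the polynomials $f_\nu$ with
$|\nu|\le P^8$ have altogether at least $2^{P/40}$ distinct complex roots.
\end{proposition}

\begin{proof}
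Throughout the proof $Z=z^P$, and $e^{O(P^3)}$ denotes a positive quantity whose
logarithm is $O(P^3)$ in absolute value.

\smallskip\noindent\textbf{(i)} \textsl{A disc outside the unit circle.}
Consider the Gaussian binomial coefficient
$b(z)=(z)_{(p+1)P}/\bigl((z)_{pP}(z)_P\bigr)$, and set
\[
R(z)=\frac{Z^{p+1}-1}{(Z^p-Z)\,b(z)},\qquad
g(z)=(Z^p-Z)\,b(z)-(Z^{p+1}-1).
\]
We have $g=z^D+z^{D-1}+\cdots$ with $D=pP^2+pP$. Its constant term is $1$ and
its linear term vanishes. So its roots $\zeta$ satisfy $\sum\zeta=-1$,
$\sum\zeta^{-1}=0$ and $\prod|\zeta|=1$. It follows that
\[
1\le\sum|\zeta-\bar\zeta^{-1}|=\sum2\sinh\bigl|\log|\zeta|\bigr|
\le2\sinh\Bigl(\sum\bigl|\log|\zeta|\bigr|\Bigr).
\]
If $\log|\zeta|\le1/(8D)$ for all $\zeta$, the last sum would be at most $1/4$,
which is impossible. Hence, with $\eta=1/(16D)$, there is a root $z_0$ such that
$|z_0|\ge1+2\eta$. The coefficients of $g$, and so also $|z_0|$, are at most
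$e^{O(P)}$.

Choose a closed disc $\mathcal D$ with centre $z_0$ and radius at most $\eta$
whose boundary has distance at least $\eta/(2D)$ from all the roots of $g$. For
$z\in\mathcal D$ and any set $I$ of positive integers,
\begin{equation}\label{theta}
\Bigl|\log\prod_{h\in I}|1-z^{-h}|\Bigr|
\le\sum_{j\ge1}\frac1{j(|z|^j-1)}\le\frac2\eta=O(P^2).
\end{equation}
Therefore $|(Z^p-Z)b(z)|$ and $|R(z)|$ are $e^{O(P^3)}$ on $\mathcal D$. On the
boundary $|g(z)|\ge(\eta/2D)^D$, so $|1-R(z)|=e^{O(P^3)}$ there. On the other
hand, $1-R(z_0)=0$.

Put $M=P^5$ and $\tau=\tau(z)=|Z|^{-M}$. On $\mathcal D$ we have
$\tau\le e^{-cP^4}$ for some $c=c(p)>0$, so $\tau$ is negligible compared with
any quantity $e^{O(P^3)}$.

\smallskip\noindent\textbf{(ii)} \textsl{A family of partitions.}
Choose $k\in\{\lfloor P/32\rfloor-1,\lfloor P/32\rfloor\}$ prime to $p$, and put
$K=k-2$, so that $K\ge P/40$. For $\epsilon\in\{0,1\}^K$ define
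$y\in\mathbb Z^k$ by
\[
y_i=\bigl(2(K+1-i)+\epsilon_i\bigr)M\quad(i\le K),\qquad y_{K+1}=p,\qquad y_{K+2}=1,
\]
and let $\lambda=y-\delta$. Then $|\hat\lambda|\le P^8$, and
$y_i-y_{i+1}\ge M$ for $i\le K$.

Let $\mu\trianglerighteq\lambda$ be different from $\lambda$ and $\lambda^+$.
Put $y'=\mu+\delta$ and $h=\hgt(\mu-\lambda)$. Since $b_{K+1}\le1$ and some
$b_i$ with $i\le K$ is positive, we have $\sum_{i\le K}b_i\ge h/2$. Thus
\[
\tfrac12\bigl(\|y'\|^2-\|y\|^2\bigr)\ge\langle y,y'-y\rangle
=\sum_ib_i(y_i-y_{i+1})\ge Mh/2 .
\]
By \eqref{unip}, up to a factor independent of $\mu$, the number
$|u_{\hat\mu}(z)|$ equals
\[
|z|^{P\sum_i(k-i)y'_i-P^2\|y'\|^2/2}
\]
times $2k$ products of the kind estimated in \eqref{theta}, or their inverses.
Hence, on $\mathcal D$,
\[
|u_{\hat\mu}(z)/u_{\hat\lambda}(z)|\le e^{O(P^3)}|z|^{Ph-P^2Mh/2}
\le e^{O(P^3)}\tau^{Ph/4}.
\]
For $\mu=\lambda^+$, formula \eqref{unip} gives
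$u_{\hat\mu}/u_{\hat\lambda}=R\,\Psi_\epsilon$, where
$\Psi_\epsilon=\prod_{i\le K}\psi(y_i)$ and
\[
\psi(a)=\frac{(Z^a-Z^{p+1})(Z^a-1)}{(Z^a-Z^p)(Z^a-Z)}
=1-\frac{(Z-1)(Z^p-1)Z^a}{(Z^a-Z^p)(Z^a-Z)}.
\]
Summing over $h\ge1$ with the help of Lemma~\ref{tilt}, we obtain
\begin{equation}\label{approx}
\bigl|f_{\hat\lambda}/u_{\hat\lambda}-(1-R\,\Psi_\epsilon)\bigr|\le\tau^{P/8}
\quad\text{on }\mathcal D.
\end{equation}
Also, uniformly in $a\ge2$,
\begin{equation}\label{psi}
|\psi(aM)-1|=e^{O(P^3)}\tau^a\quad\text{on }\mathcal D.
\end{equation}

\smallskip\noindent\textbf{(iii)} \textsl{Each $\epsilon$ gives its own root.}
By \eqref{psi} we have $|\Psi_\epsilon-1|\le\tau$. So \eqref{approx} and (i)
show that $|f_{\hat\lambda}/u_{\hat\lambda}-(1-R)|<|1-R|$ on the boundary of
$\mathcal D$. Both functions are holomorphic for $|z|>1$. By Rouch\'e's theorem,
$f_{\hat\lambda}$ has a root $z_\epsilon\in\mathcal D$.

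Suppose that $z_\epsilon=z_{\epsilon'}$ with $\epsilon\ne\epsilon'$. At this
point, \eqref{approx} gives
$|\Psi_\epsilon-\Psi_{\epsilon'}|\le e^{O(P^3)}\tau^{P/8}$. Let $aM$ be the
least integer that occurs in exactly one of the two vectors $y$; then
$a\le2K\le P/16$. After cancellation, $\Psi_\epsilon/\Psi_{\epsilon'}$ is the
product of $\psi(aM)^{\pm1}$ and of fewer than $2K$ factors $\psi(a'M)^{\pm1}$
with $a'>a$. By \eqref{psi},
$|\Psi_\epsilon-\Psi_{\epsilon'}|=e^{O(P^3)}\tau^a$, a contradiction. So the
$2^K$ roots $z_\epsilon$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $P$ be the largest power of $p$ with $2P^{48}\le s$. Put $n=P^8$ and
$X=\exp(n^{13})$. Let $\mathcal F$ consist of the polynomials $z^i-1$ with
$1\le i\le n$ and $f_\nu(z^e)$ with $e|\nu|\le n$. There are at most $4^n$ of
them, and they are monic of degree at most $n^2/2$. By Lemma~\ref{tilt}(a), the
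sum of the absolute values of the coefficients of any of them is at most
$2(2n^2)^{n^2}2^{n^2}\le e^{n^3}$. The same bound then holds for their roots. In
particular, $0<f(q)\le X^{n^2}$ for all $f\in\mathcal F$ and $q\in[X/2,X]$.

Fix $f\in\mathcal F$ and put $t=n^3$. If $q\in[X/2,X]$ is an integer and $f(q)$
has at least $n^5$ prime divisors, then the product $d$ of the $t$ smallest ones
is at most $X$. For a given $d$, the polynomial $f$ has at most $n^{2t}$ roots
modulo $d$. So the number of such $q$ is at most
\[
\sum_d\frac{2X}{d}\,n^{2t}
\le\frac{2X}{t!}\Bigl(n^2\sum_{\ell\le X\text{ prime}}\frac1\ell\Bigr)^{t}
\le2Xe^{-n^3},
\]
because the inner sum is $O(\log n)$. Now $4^nXe^{-n^3}=o(X/\log X)$. By the
prime number theorem for progressions, there is a prime $q\in[X/2,X]$ such that
$q\equiv1\pmod p$, the number $q-1$ is not a power of $p$, and
$|\pi(f(q))|<n^5$ for all $f\in\mathcal F$.

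Let $G=\GL_n(q)$. By \eqref{DJ}, each Brauer degree of $G$ divides a product of
at most $2n$ of the numbers $f(q)$. Hence $\sigma_p(G)\le2n^6\le s$.

Let $g_1,\dots,g_N$ be the distinct monic irreducible factors over $\mathbb Z$
of the $f_\nu$ with $|\nu|\le n$. Proposition~\ref{roots} gives
$N\ge2^{P/40}/n^2$. If $a\ne1$ is a $p'$-element of $\F_q^\times$, then
$f_\nu(q)$ divides the degree labelled by $\{(1,\nu),(a,(n-|\nu|))\}$, where the
second pair is omitted if $|\nu|=n$. So $\pi(g_i(q))\subseteq\rho_p(G)$.

Each $g_i(q)$ is at least $X/4$ and has fewer than $n^5$ prime divisors. It is
therefore divisible by a power of a prime $\ell_i$, this power being at least
$e^{n^8}/4$. For $i\ne j$, the greatest common divisor of $g_i(q)$ and $g_j(q)$
divides the resultant of $g_i$ and $g_j$. The resultant is a non-zero integer of
absolute value at most $(2e^{n^3})^{n^4}<e^{n^8}/4$. Thus the $\ell_i$ are
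distinct. Since $P\ge(s/2)^{1/48}/p$, we conclude that
$|\rho_p(G)|\ge2^{P/40}/P^{16}\ge\exp(s^{1/50})$ for large $s$.
\end{proof}

\section{The $p$-solvable case: a proof of Theorem B}

\begin{proposition}\label{solv}
If $G$ is solvable, then $|\rho_p(G)|\le8\sigma_p(G)+3$.
\end{proposition}

\begin{proof}
Put $\sigma=\sigma_p(G)$. We may assume $O_p(G)=1$, so that $\fit G$ is a
$p'$-group. The group $H=G/\fit G$ acts faithfully and completely reducibly on
$V=\Irr(\fit G/\Phi(G))$, and each orbit length has at most $\sigma$ prime
divisors. Decompose $V$ as in \eqref{dec}. Let $K$ be the kernel of $H$ on
$\Omega$, and let $K_j$ be its image in $L_j$.

Call $j$ \emph{semilinear} if $W_j$ can be identified with a field so that $L_j$
consists of maps $w\mapsto aw^\gamma$, with $\gamma$ a field automorphism. In
that case, let $B_j$ be the group of multiplications in $K_j$. Let $K^*$ be the
group induced by $K$ on the sum of the semilinear $W_j$, and put
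$B=K^*\cap\prod B_j$. Both $B$ and $K^*/B$ are abelian.

We discard $2$, $3$, $p$ and the following primes $q$.
\begin{enumerate}[(1)]
\item Those dividing $|H:K|$. By Proposition~\ref{perm}(b) and a vector with
suitable support, at most $\sigma$ of them exceed $3$.

\item The remaining ones that divide $|L_j|$ for some $j$ which is not
semilinear. By \cite[Theorem~11.3]{MW}, for each such $j$ there is $w_j\in W_j$
whose $L_j$-orbit has length divisible by all the primes in $\pi(L_j)-\{2,3\}$.
As $|L_j:K_j|$ divides $|H:K|$, our primes divide the length of the $K$-orbit of
$\sum w_j$. So there are at most $\sigma$ of them.

\item Those dividing $|Y:\fit Y|$, where $Y$ is the normal $p$-complement of
$K^*/O_p(B)$. As $Y$ is a metabelian $p'$-group, they all divide one character
degree of $Y$ (\cite[Lemma~4.2]{ADP}), so there are at most $\sigma$ of them.

\item Those for which, for some semilinear $j$, at least half of the non-zero
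vectors of $W_j$ lie in $K_j$-orbits of length divisible by $q$. By averaging
over the vectors with support $\Omega$, there are at most $2\sigma$ of them.
\end{enumerate}
Let $\Sigma$ be the set of primes of $\rho_p(G)$ that are left. It remains to
show that $|\Sigma|\le3\sigma$.

Let $q\in\Sigma$. By (1)--(3), $O^{q'}(H)$ is a $\{p,q\}$-group, and the number
of Sylow $q$-subgroups of each $K_j$ is a power of $p$. Suppose that $O^{q'}(H)$
acts non-trivially on $W_j$, where $|W_j|=r^m$ and $r$ is a prime. Then $j$ is
semilinear, and $q\nmid|B_j|$ by (4). So a Sylow $q$-subgroup $Q\ne1$ of $K_j$
embeds in the Galois group. It fixes at most $r^{m/|Q|}-1$ non-zero vectors, and
the number $|B_j:C_{B_j}(Q)|$ of its conjugates divides
\[
t=(r^m-1)/(r^{m/|Q|}-1).
\]
By (4) this number equals $t$, so $t$ is a power of $p$. Since $q\ge5$ divides
$m$, Zsigmondy's theorem shows that $r$ has order $m$ modulo $p$. If $m$ had a
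prime divisor $\ell\ne q$, then a primitive prime divisor of $r^{m/\ell}-1$
would divide $t$ and be different from $p$. Therefore
\begin{equation}\label{order}
\text{the order of $r$ modulo $p$ is a non-trivial power of $q$.}
\end{equation}

Put $X_q=O^{q'}(G)$. By Lemma~\ref{clifford}, $q\in\rho_p(X_q)$. If a prime
$r\notin\{p,q\}$ does not satisfy \eqref{order}, then $X_q\Phi(G)/\Phi(G)$ has a
central Sylow $r$-subgroup. So $X_q$ is $r$-nilpotent by \cite[VI.6.3]{H}. Being
generated by $q$-elements, it is an $r'$-group.

For distinct $r,q\in\Sigma$, draw an arrow from $r$ to $q$ when \eqref{order}
holds. At most one arrow leaves each vertex, so the graph is $3$-colourable.
Take an independent set $\Sigma'$ with $|\Sigma'|\ge|\Sigma|/3$. The sets
$\pi(X_q)-\{p\}$, for $q\in\Sigma'$, are pairwise disjoint. Since $O_p(G)=1$,
the product of these $X_q$ is direct. It has a Brauer degree divisible by every
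prime in $\Sigma'$, whence $|\Sigma'|\le\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $R$ be the solvable radical of $G$, and put $\overline G=G/R$. Every
non-abelian simple section $S$ of $G$ is a $p'$-group, so the members of
$\cd_p(\widetilde S)$ divide $|S|$. Lemma~\ref{clifford} yields
$\rho_p(G)\subseteq\rho_p(R)\cup\pi(\overline G)$.

By \cite[Theorem~5.1]{ADP}, the socle of $\overline G$ has ordinary irreducible
characters $\alpha_1,\alpha_2,\alpha_3$, with inertia groups $I_1,I_2,I_3$ in
$\overline G$, such that
\[
|\pi(\overline G)|\le\sum_{i=1}^3\bigl|\pi\bigl(\alpha_i(1)\,|\overline G:I_i|\bigr)\bigr|.
\]
The socle is a $p'$-group, so the $\alpha_i$ are irreducible Brauer characters
and each summand is at most $\sigma_p(G)$. Now apply Proposition~\ref{solv}
to $R$.
\end{proof}

\section{Brauer degrees of simple groups}

From now on implied constants are absolute, and $s\ge2$. A non-abelian simple
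group $S$ is \emph{large} if its order exceeds a suitable absolute constant.
Thus a large group is either alternating, or of Lie type in a unique
characteristic. In the second case $\widetilde S=\bG^F$, with $\bG$ a simple
simply connected algebraic group. The \emph{rank} $n$ of $S$ is that of $\bG$.
The Weyl group $W$ has order $(n+1)^{O(n)}$, and Zsigmondy's theorem gives
$n=O(|\pi(S)|)$.

If $S$ is large and of Lie type in characteristic $p$, let $\cB(S)$ be the set
of dimensions of the simple $\bG$-modules with $p$-restricted highest weight. In
all other cases let $\cB(S)=\cd_p(\widetilde S)$. By Steinberg's theorems, every
member of $\cd_p(\widetilde S)$ is a product of members of $\cB(S)$.

When the characteristic is $r\ne p$, we write $\bH$ for the dual of $\bG$, and
$H=\bH^F$. We refer to \cite{CE} and \cite{DM} for Deligne--Lusztig theory. For
a semisimple $p'$-element $t\in H$, let $\cE_p(\bG^F,t)$ be the union of the
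Lusztig series of the semisimple elements with $p'$-part $t$. It is a union of
$p$-blocks (\cite{BMi}).

\begin{lemma}\label{count}
Let $S$ be a large simple group. Then $|\cB(S)|$ is at most $2^{O(m)}$ if
$S=A_m$, at most $p^n$ if $S$ has rank $n$ and characteristic $p$, and at most
$(n+1)^{O(n)}$ if $S$ has rank $n$ and characteristic $r\ne p$.
\end{lemma}

\begin{proof}
The first two bounds follow by counting conjugacy classes and restricted
weights, respectively. We prove the third.

For a semisimple $p'$-element $x\in\bG^F$, let $\bL_x$ be the smallest Levi
subgroup containing $C_{\bG}(x)$. It is $F$-stable, and $x$ is quasi-isolated in
it. Call two such elements $x,x'$ \emph{equivalent} if, after conjugation in
$\bG^F$, we have $\bL_x=\bL_{x'}$ and $x'\in xZ^\circ(\bL_x)^F$.

There are $(n+1)^{O(n)}$ equivalence classes. Indeed, up to conjugacy there are
at most $|W|$ choices for an $F$-stable maximal torus containing $x$, and then
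at most $2^n|W|$ choices for $\bL_x$. By \cite{B}, the image of $x$ in each
simple factor of the adjoint quotient of $\bL_x$ has order at most $n+6$. Since
$|Z(\bL_x):Z^\circ(\bL_x)|\le2^n$, there are at most $2^n(n+6)^{2n}$ choices for
$x$ modulo $Z^\circ(\bL_x)$. The same count applies to $\bH$.

Let $t\in H$ be a semisimple $p'$-element, and let $\bL\le\bG$ be dual to
$\bL_t$. By the Morita equivalence of C.~Bonnaf\'e and R.~Rouquier (\cite{BR}),
the Brauer degrees in $\cE_p(\bG^F,t)$ are those in $\cE_p(\bL^F,t)$ multiplied
by $|\bG^F:\bL^F|_{r'}$. Multiplying $t$ by a $p'$-element of $Z(\bL_t)^F$
amounts to multiplying the latter characters by a linear character. So
equivalent elements give the same set of degrees. It remains to show that each
$\cE_p(\bG^F,t)$ has at most $(n+1)^{O(n)}$ irreducible Brauer characters.

Let $f$ be in the linear span of $\cE_p(\bG^F,t)$. Take a representative
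$x\in\bG^F$ of an equivalence class, and now write $\bL=\bL_x$. The character
formula for Lusztig restriction (\cite[Chapter~12]{DM}) shows that $f$ and
${}^*R_{\bL}^{\bG}f$ agree at every element whose semisimple part has its
centralizer inside $\bL$. Moreover, ${}^*R_{\bL}^{\bG}f=\sum f_{t'}$ with
$f_{t'}$ in the span of $\cE_p(\bL^F,t')$. Here $t'$ runs over the classes of
the finite group dual to $\bL^F$ that fuse to the class of $t$, and there are at
most $|W|^2$ of these. Each $f_{t'}$ transforms under the $p'$-part of
$Z^\circ(\bL)^F$ by a linear character depending only on $t'$.

Therefore the restriction of $f$ to the $p$-regular elements is determined by
the values $f_{t'}(xu)$, where $x$ and $t'$ vary as above and $u$ runs over the
unipotent classes of $C_{\bG}^\circ(x)^F$. The classification of unipotent
classes shows that there are $2^{O(n)}$ choices for $u$. So the space of these
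restrictions has dimension at most $(n+1)^{O(n)}$, as required.
\end{proof}

\begin{lemma}\label{alt}
If $\sigma_p(A_m)\le s$, then $m=O(s\log s)$.
\end{lemma}

\begin{proof}
We may take $m$ large. We find a $p$-block of $S_m$ all of whose partitions have
hook lengths $O(m^{3/4})$. If $p>3\sqrt m$, take a partition of $m$ contained in
a square of side $\lceil\sqrt m\rceil$; it is a $p$-core.

Otherwise, consider the $p$-cores with $\beta$-set $\{0,p,\dots,(a-1)p,c\}$,
where $c\in\{1,\dots,p-1,ap\}$. For each $a\ge1$, one choice of $c$ makes the
size congruent to $m$ modulo $p$. The size is $(p-1)a^2/2+O(pa)$, and the hook
lengths are at most $pa$. Take the largest $a$ for which the size is at most
$m$. Then $pa=O(m^{3/4})$, and every partition of $m$ with this core is obtained
from it by adding $O(m^{3/4})$ boxes. This gives the desired block.

All the primes in $(m/2,m]$ divide every ordinary degree in the block. They also
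divide its Brauer degrees, which are integral combinations of the ordinary ones.
Restrict to $A_m$ and apply the prime number theorem.
\end{proof}

\begin{lemma}\label{def}
Let $S$ be large, of rank $n$ and characteristic $p$. If $\sigma_p(S)\le s$,
then $n\log p=O(s\log s)$.
\end{lemma}

\begin{proof}
Let $\delta$ be the sum of the fundamental weights $\omega_i$. We construct
simple Weyl modules with restricted highest weight $\lambda$ on which $Z(\bG^F)$
acts trivially. Their dimensions lie in $\cd_p(S)$.

There is a constant $c_0$ such that, for $t\ge1$, the first $nt$ primes
exceeding $30n$ are at most $(c_0nt)^2$. Suppose that
$6n(n+1)(c_0nt)^{2t}\le p$ for some $t\ge1$, and take $t$ maximal. Split these
primes into $n$ sets of size $t$. Multiply the product of the $i$-th set by a
positive integer at most $n+1$, to obtain $m_i\equiv1$ modulo the index of the
root lattice. Then $\lambda=\sum(m_i-1)\omega_i$ lies in the root lattice and in
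the closure of the lowest alcove, so its Weyl module is simple
(\cite[II.5.6]{J}). By Weyl's formula, all $nt$ primes divide its dimension.
Hence $nt\le s$, and the maximality of $t$ gives
$n\log p=O(nt\log(2nt))=O(s\log s)$.

We may now assume that $p=O(n^4)$ and that $n$ is large, so $\bG$ is classical.
If $p=2$, we identify type $B_n$ with type $C_n$. Suppose first that $p=2$ and
$\bG=\SL_{2a}$. The partition $(a,a-1,\dots,1)$ is a $2$-core, so its Weyl
module is simple. Its size is divisible by the odd part of $2a$, so the centre
acts trivially. By the hook-content formula, all the primes in $(2a,3a)$ divide
the dimension, and we are done.

In the other cases let $m=n-1$, $2n-2$, $2n-1$, $2n-3$ in types $A_n$, $B_n$,
$C_n$, $D_n$, respectively. Put
$J=\{-\frac{m-1}2,-\frac{m-3}2,\dots,\frac{m-1}2\}$. Let $c=\frac12$ if $m$ is
even (in which case $p$ is odd), and $c=1$ if $m$ is odd. Define
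$x=\lambda+\delta$ in the standard coordinates, listed in decreasing order, as
follows. In type $A$ its entries are $\pm c$ and the $pj$ with $j\in J$. In the
other types they are the positive ones among these numbers, together with $0$ in
type $D$. In types $C$ and $D$ with $p$ odd, replace $c=1$ by $c=2$ if this is
needed to put $\lambda$ in the root lattice. Then $\lambda$ is restricted. It
lies in the root lattice, except possibly in types $C$ and $D$ with $p=2$, where
$Z(\bG^F)=1$.

If the Weyl module had another composition factor $L(\mu)$, then $\mu+\delta$
would be strictly dominant and shorter than $x$. By the linkage principle its
entries would have the same residues modulo $p$ as those of $x$, up to order
and, outside type $A$, up to signs. There is no such vector if $c\le p/2$. If
$p=3$ and $c=2$, the only candidate is obtained by changing $c$ to $1$, and it
is not congruent to $x$ modulo the root lattice. So the Weyl module is simple.

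Put $b=\prod_{j\in J}|pj+c|/m!$. Up to a power of $p$, Weyl's formula gives the
dimension $2cb^2/(m+1)$ in type $A$, $b$ in type $C$, and $2cb/(m+1)$ in types
$B$ and $D$. We finish with the classical argument for binomial coefficients.
The $pj+c$ are $m$ integers prime to $p$, in a progression of difference $p$.
Hence $b'=b\,(m!)_p$ is an integer prime to $p$, and every prime power dividing
it is at most $mp$. Moreover $b\ge(p/2)^m(pm)^{-O(1)}$, and
$(m!)_2\ge2^m/(m+1)$. So $b'\ge p^{m/4}$ for every $p$, as $m$ is large.
Therefore
\[
s\ge\frac{m\log p}{4\log(mp)}-\log_2(m+1).
\]
Since $\log(mp)=O(\log n)$, this gives first $n=O(s^2)$ and then
$n\log p=O(s\log s)$.
\end{proof}

The next lemma is a modular counterpart of \cite[Proposition~2.3]{ADP}.

\begin{lemma}\label{cross}
Let $S$ be large, of rank $n$ and characteristic $r\ne p$. There are $O(1)$
members of $\cd_p(S)$ whose product is divisible by every prime in $\pi(S)$,
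except possibly $r$, the primes below an absolute constant and, if
$S=\PSL_2(q)$, the divisors of $q+1$. In particular, $\sigma_p(S)\le s$ implies
$n=O(s)$.
\end{lemma}

\begin{proof}
Let $t\in[H,H]$ be a semisimple $p'$-element. As observed in \cite{HM}, the
number $|H:C_H(t)|_{r'}$ divides all the ordinary degrees in $\cE_p(\bG^F,t)$,
and hence all its Brauer degrees. The characters in the Lusztig series of $t$
are trivial on the centre (\cite[Lemma~4.4]{NT}). So $|H:C_H(t)|_{r'}$ divides a
member of $\cd_p(S)$. Let $q$ be the absolute value of the eigenvalues of $F$ on
the character group of an $F$-stable maximal torus.

\smallskip\noindent\textbf{(i)} \textsl{The rank exceeds a suitable absolute
constant.} Then $H$ is classical, with a natural module of dimension $m$, say
(we use type $C_n$ rather than $B_n$ if $r=2$). Consider the three largest
integers $j<m$, subject to $j$ being odd in the unitary case, and even in the
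symplectic and orthogonal cases. Put $e=2j$ in the unitary case and $e=j$
otherwise. For each $j$ there is $t\in[H,H]$ whose order is a primitive prime
divisor of $q^e-1$, and which comes from a matrix acting irreducibly on a
$j$-dimensional subspace and trivially on a complement. Its centralizer is a
section of $C_{q^e-1}\times\GL_6(q^2)$.

Two of these three elements are $p'$-elements. Suppose that a prime
$\ell\in\pi(S)-\{r\}$ divides neither of the two indices $|H:C_H(t)|$. The
values of $e$ differ by at most $8$, so $\ell$ divides $q^i-1$ for some
$i\le12$. Then $H$ has elementary abelian $\ell$-sections whose rank tends to
infinity with $n$. But $C_H(t)$ contains a Sylow $\ell$-subgroup of $H$, and
this contradicts \eqref{rank}.

\smallskip\noindent\textbf{(ii)} \textsl{The rank is bounded and $n>1$.}
Here $q$ is as large as we wish. We use the generic Sylow theorems of
\cite{BMa}, including their version for Suzuki and Ree groups. Let $\Phi$ be a
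cyclotomic factor of the order polynomial of $\bH$, and let $\bL$ be the
centralizer of a Sylow $\Phi$-torus. Divide the order polynomial of $\bH$ by
that of $\bL$ and remove the power of the variable; call the result $\Xi$.

The degree of $\Xi$ is the number of positive roots outside the proper Levi
subgroup $\bL$. This exceeds $n$, unless $\bH$ has type $A_n$ and $\bL$ has type
$A_{n-1}$. In that case $Z^\circ(\bL)$ has order polynomial $z-1$ (linear case)
or $z+1$ (unitary case). This would be $\Phi$, which is impossible because the
corresponding Sylow torus has dimension $n>1$. On the other hand, each
cyclotomic factor contributes degree at most $n$ to the order polynomial of
$\bH$. So $\Xi$ has two distinct cyclotomic factors. Their values at $q$ have
bounded greatest common divisor, so for one of them, say $\Phi'$, the $p$-part
of $\Phi'(q)$ is bounded.

Let $\bS$ be a Sylow $\Phi'$-torus. The $p'$-elements of $\bS^F\cap[H,H]$ form a
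subgroup of bounded index in $\bS^F$. If a root $\alpha$ is non-trivial on
$\bS$, then $|\alpha(\bS^F)|$ tends to infinity with $q$. Indeed, the characters
of $\bS$ that are trivial on $\bS^F$ form the image of $F-1$, and $F$ acts as
$q$ times a map of finite order. Hence our subgroup contains an element $t$
outside the kernels of all these roots, and $C_{\bH}^\circ(t)=C_{\bH}(\bS)$.

This centralizer contains no Sylow $\Phi$-torus of $\bH$. Otherwise a conjugate
of $\bS$ would lie in $\bL$, contrary to $\Phi'\mid\Xi$. So $\Phi(q)$ divides
$|H:C_{\bH}^\circ(t)^F|$, and its prime divisors outside $\pi(W)$ divide
$|H:C_H(t)|$. We take one such $t$ for each $\Phi$.

\smallskip\noindent\textbf{(iii)} \textsl{$S=\PSL_2(q)$.} An ordinary
irreducible character of degree $q-1$ restricts to a Sylow $r$-subgroup as the
sum of its non-trivial linear characters. The Borel subgroup permutes these in
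orbits of length $(q-1)/\gcd(2,q-1)$. So this number divides the degree of any
Brauer constituent.
\end{proof}

\begin{lemma}\label{aut}
Let $S$ be a non-abelian simple group.
\begin{enumerate}[\upshape(a)]
\item $\Out(S)$ has at least three orbits on $\IBr(S)$.
\item If $S$ is large and of Lie type of rank $n$, then some $\theta\in\IBr(S)$
is fixed by no element of $\Out(S)$ of prime order greater than $n+7$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $|\pi(S)|\ge3$, there are $p$-regular elements of three different orders. So
(a) follows from Brauer's permutation lemma.

For (b), let $S$ be defined over the field with $r^f$ elements. The group
$\Out(S)$ has a cyclic normal Hall subgroup $A$ for the primes greater than
$n+7$. It consists of field automorphisms, and $|A|$ divides $f$. We may assume
$A\ne1$. There is $x\in S$ whose order $\ell_0\ne p$ is a primitive prime
divisor of $r^{ef}-1$, for some $e\in\{1,2\}$ (or $e\in\{1,4\}$ for Suzuki
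groups).

The subgroup of $A$ of prime order $\ell$ is generated by the field automorphism
with exponent $a=r^{6f/\ell}$. This maps $x$ to a conjugate of $x^a$ in the
adjoint algebraic group. The order of $a$ modulo $\ell_0$ is divisible by
$\ell$. But the automorphisms of $\langle x\rangle$ induced by the algebraic
group form a section of $W$, and $\ell\nmid|W|$. So the class of $x$ lies in a
regular $A$-orbit. Since $A$ is cyclic, Brauer's permutation lemma gives a
regular $A$-orbit on $\IBr(S)$.
\end{proof}

\section{The general case: a proof of Theorem C}

Some prime divisors of a simple group need not divide any of its Brauer degrees.
We recover them from orbit lengths. If $T$ is large and of Lie type in
characteristic $p$, put $\pi^*(T)=\pi(T)$. If $T=\PSL_2(q)$ is large and
$p\nmid q$, put $\pi^*(T)=\pi(q+1)$. We say that a perfect group $N$ has
\emph{top} $T$ if it has a unique maximal normal subgroup, this subgroup is
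solvable, and the quotient is $T$. Every non-trivial quotient of $N$ then has
top $T$ as well.

\begin{proposition}\label{orbits}
Let $V$ be a finite completely reducible $X$-module of order prime to $p$, and
assume that each orbit length has at most $s$ prime divisors. Let
$N_1,\dots,N_k$ be subnormal subgroups of $X$ acting non-trivially on $V$, with
tops $T_i$ of the two kinds above. Then $|\bigcup_i\pi^*(T_i)|\le5s$.
\end{proposition}

\begin{proof}
Decompose $V$ as in \eqref{dec}, and consider three random vectors:
\begin{itemize}
\item $v_1$ has as its support a uniformly random subset $\Delta$ of $\Omega$;
\item $v_2$ is uniformly distributed in $V$;
\item $v_3=\sum w_j$ is constant, where $w_j\ne0$ is fixed by a Sylow subgroup
of $L_j$ for the characteristic of $W_j$.
\end{itemize}
Let $N=N_i$ and $T=T_i$. By averaging, it suffices to prove the following: the
length of the $N$-orbit of one of the three vectors is, with probability at
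least $\frac12$, divisible by all the primes in $\pi^*(T)$.

Suppose that $N$ moves some $W_j$. Then it acts primitively on a system of at
least two blocks of one of its orbits on $\Omega$. This primitive group has top
$T$, so it has large degree and does not contain the alternating group. The
blocks meeting $\Delta$ in an odd number of points form a uniformly random set
of blocks. By Proposition~\ref{perm}(c), $|T|$ divides $|N:N_\Delta|$ with
probability at least $\frac12$, and $v_1$ works.

So assume that $N$ stabilizes every $W_j$. Choose $W=W_j$, of characteristic
$r\ne p$, on which it acts non-trivially. Put $L=L_j$, and replace $N$ by its
image, which is subnormal in $L$. There are three cases.

\smallskip\noindent\textbf{(i)} \textsl{$N$ is quasi-simple and $T$ has
characteristic $r$.} Then $T=\PSL_2(q)$. The normal closure of $N$ in $L$ is a
central product of components, and it acts homogeneously on $W$. Hence
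$C_W(N)=0$. The stabilizer of $w_j$ in $N$ is thus a proper subgroup containing
a Sylow $r$-subgroup. It lies in a Borel subgroup, so its index is divisible by
$q+1$, and $v_3$ works.

\smallskip\noindent\textbf{(ii)} \textsl{$N$ is quasi-simple and $T$ has
characteristic different from $r$.} Let $U$ be a non-trivial irreducible
$N$-summand of $W$, and replace $N$ by its image on $U$. The bounds of \cite{LS}
give $\dim U\ge\exp(c\sqrt{\log|T|})$ for an absolute $c>0$, while
$|N|\le|T|^2$. A non-trivial central element fixes only $0$. Any other
non-trivial element has at most $\log_2|N|$ conjugates that together generate
$N$, so its fixed space has codimension at least $\dim U/\log_2|N|$. The
proportion of vectors of $U$ with non-trivial stabilizer is therefore at most
$|N|\,2^{-\dim U/\log_2|N|}\le\frac12$, as $T$ is large. So $v_2$ works.

\smallskip\noindent\textbf{(iii)} \textsl{$N$ is not quasi-simple.} Then $N$ has
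no components, so $C_N(\fit N)\le\fit N$. Let $Z$ be a maximal abelian normal
subgroup of $L$. By primitivity $Z$ spans a field $\F$ of endomorphisms of $W$.
In particular $Z$ is cyclic, and the perfect group $N$ lies in $C_L(Z)$.

Put $Y=\fit{C_L(Z)}$. Every characteristic abelian subgroup of $Y$ lies in $Z$,
so $Y'\le Z=Z(Y)$. It follows that $|Y:Z|=e^2$ for an integer
$e\le\dim_\F W$. As $\fit N\le Y$, we have $C_N(Y)\le Z$. At most $e^2$
automorphisms of $Y$ are trivial on both $Z$ and $Y/Z$, and $Y/Z$ has at most
$e^{4\log_2e}$ automorphisms. Thus
\[
|T|\le|N:N\cap Z|\le e^{2+4\log_2e},
\]
and so $e$ is large.

If $1\ne g\in N$, then one of $g$, $[g,x]$, $[g,x,y]$ is a non-trivial scalar,
for suitable $x,y\in Y$. Hence the fixed space of $g$ has codimension at least
$\frac14\dim_\F W$. The proportion of vectors of $W$ with non-trivial stabilizer
is at most $e^{2+4\log_2e}|\F|^{1-e/4}\le\frac12$. Again $v_2$ works.
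\end{proof}

To deal with Frattini extensions we need one more observation.

\begin{lemma}\label{section}
A faithful finite module $U$ for a direct product $T_1\times\dots\times T_k$ of
non-abelian simple groups has a faithful completely reducible section.
\end{lemma}

\begin{proof}
For $J\subseteq\{1,\dots,k\}$, let $U_J$ be obtained from $U$ by taking
commutators with all the $T_j$, $j\in J$, in turn. The order is immaterial, and
$[U_J,T_j]=U_J$ for $j\in J$ because $T_j$ is perfect. Let $\mathcal J$ be the
family of maximal sets $J$ with $U_J\ne0$; it covers $\{1,\dots,k\}$.

If $J\in\mathcal J$, the $T_j$ with $j\notin J$ centralize $U_J$, while those
with $j\in J$ act non-trivially on each simple quotient of $U_J$. Such a
quotient is therefore not a composition factor of $U_{J'}$ for any other
$J'\in\mathcal J$. So no summand of $U'=\sum_{J\in\mathcal J}U_J$ is redundant,
and $U'$ has a simple quotient in common with each of these $U_J$. The largest
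completely reducible quotient of $U'$ is the required section.
\end{proof}

\begin{proof}[Proof of Theorem C]
We may assume $O_p(G)=1$. Let $R$ be the solvable radical of $G$, and let $E$ be
the product of its components. Write $M/R=T_1\times\dots\times T_k$ for the
socle of $G/R$, and let $N_i$ be the last term of the derived series of the
preimage of $T_i$. Then $N_i$ is normal in $M$ and has top $T_i$. The components
of $G$ are precisely the quasi-simple $N_i$. Let $I$ be the set of indices for
which $N_i$ is not quasi-simple. Note that Lemmas~\ref{alt}--\ref{cross} apply
to every large composition factor of $G$.

\smallskip\noindent\textbf{(i)} \textsl{There is a set $\Pi$ of $O(s)$ primes
that contains $\pi(G/M)$ and, for each $i\in I$, all of $\pi(T_i)$ except
possibly the characteristic of $T_i$.}

Start with all the primes up to a suitable constant multiple of $s\log s$. This
accounts for $\pi(\operatorname{Aut}T_i)$ whenever $T_i$ is alternating or not
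large. It also accounts for the primes up to $n+7$ whenever $T_i$ has rank $n$.

Let $K$ be the kernel of the action of $G$ on $\{T_1,\dots,T_k\}$. We argue as
in \cite[Theorem~3.1]{ADP}. Take $\Gamma$ and $\Delta$ as in
Proposition~\ref{perm}(a). By Lemma~\ref{aut}(a), for each isomorphism type of
factor we can choose three Brauer characters in distinct orbits under
automorphisms. Assign the first to the factors in $\Gamma$, the second to those
in $\Delta$, and the third to the others. The inertia group of the product
stabilizes $\Gamma$ and $\Delta$, so $|\pi(G/K)|\le2s$.

Next, $K/M$ embeds in $\prod\Out(T_i)$. Its prime divisors not yet accounted for
divide the length of the $K$-orbit of the product of the characters given by
Lemma~\ref{aut}(b). So there are at most $s$ of them. Similarly, taking products
over all the relevant $T_i$ of the characters in Lemma~\ref{cross}, we obtain
$O(1)$ Brauer characters of $M/R$. Their degrees involve $O(s)$ primes, which we
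add to $\Pi$.

We are left with the sets $\pi^*(T_i)$, for those $i\in I$ for which they are
defined. The $N_i$ acting non-trivially on $\fit G/\Phi(G)$ contribute at most
$5s$ primes, by Proposition~\ref{orbits} applied to the dual of this completely
reducible module.

Let $X$ be the product of the remaining $N_i$. The image of such an $N_i$ in
$G/\Phi(G)$ centralizes $\fit{G/\Phi(G)}=\fit G/\Phi(G)$. So the solvable
radical of this image is central, and the image is a component. Hence
$X\cap R\le\fit G$, and $X/\fit X$ is the direct product of the corresponding
$T_i$. This product acts faithfully on $\fit X/\Phi(\fit X)$. For otherwise some
$N_i$ would induce a nilpotent, hence trivial, group of automorphisms of
$\fit X$, and would be quasi-simple. Now apply Proposition~\ref{orbits} to $X$
and the dual of the section given by Lemma~\ref{section}. This adds at most $5s$
primes and proves (i).

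\smallskip\noindent\textbf{(ii)} \textsl{Both $|\pi(G/RE)|$ and the number of
isomorphism types of non-abelian simple sections of $G/RE$ are at most
$2^{O(s)}$.}

A prime in $\pi(G/RE)-\Pi$ exceeds $3$ and is the characteristic of some $T_i$
with $i\in I$. If $T_i$ is defined over $\F_q$, then $\pi(q^2-1)\subseteq\Pi$.
So $\frac{1+q}2+\frac{1-q}2=1$ is a solution of $x+y=1$ in rational
$\Pi$-units. By Evertse's theorem (\cite{Ev}) there are at most
$3\cdot7^{2|\Pi|+3}$ such solutions. This proves the first assertion. The second
follows, because only $O(N^3)$ non-abelian simple groups have all their prime
divisors in a given set of $N$ primes (a consequence of Zsigmondy's theorem; see
\cite{CM}).

\smallskip\noindent\textbf{(iii)} \textsl{If $S$ is a non-abelian simple section
of $G/RE$, then $|\cB(S)|\le s^{O(s)}$.}

We may assume that $S$ is large. It is a section of a composition factor $T$ of
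$G/RE$, and $|\pi(T)|=O(s)$ by (i). So each of $S$ and $T$ is alternating of
degree $O(s\log s)$, or of Lie type of rank $O(s)$. By Lemma~\ref{count} we need
only consider $S$ of characteristic $p$ and rank $n_0=O(s)$, and show that
$n_0\log p=O(s\log s)$. This is clear if $T=A_m$, because then $p\le m$.

Let $T$ have rank $n$ and characteristic $r$. Then $S$ is a quotient of a finite
subgroup $Y$ of $\GL_d(\overline\F_r)$ with $d=O(n)$. If $r=p$, note that $S$
involves $A_{\lfloor n_0/2\rfloor}$ when $n_0>8$. So \eqref{rank}, for a prime
$\ell\in\{2,3\}-\{p\}$, gives $n_0=O(n)$, and we apply Lemma~\ref{def} to $T$.

If $r\ne p$, we may assume $p>d$. A Sylow $p$-subgroup $A$ of $Y$ is then
diagonalizable, and $N_Y(A)/C_Y(A)$ embeds in $S_d$. As $S$ has abelian Sylow
$p$-subgroups, $S=\PSL_2(p^f)$ and $n_0=1$. Its Sylow normalizer shows that
$(p-1)/2\le d!$, so $\log p=O(s\log s)$.

\smallskip\noindent\textbf{(iv)} \textsl{$|\rho_p(E)|\le s^{O(s)}$.}

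Let $Y$ be a component of $G$. By Lemmas~\ref{count}--\ref{cross},
$|\cB(Y/Z(Y))|\le s^{O(s)}$ and $|Z(Y)|=O(s\log s)$. Every Brauer degree of $Y$
is a product of members of $\cB(Y/Z(Y))$, and those that occur have at most $s$
prime divisors. So there is $a\le s^{O(s)}$ such that, for every $Y$, we have
$|Z(Y)|\le a$ and a non-empty list of at most $a$ irreducible Brauer characters
whose degrees involve all of $\rho_p(Y)$.

The group $Z(E)$ has order prime to $p$. Choose, uniformly and independently, a
character $\lambda\in\Irr(Z(E))$ and a member $\varphi_Y$ of each list. Whenever
$\varphi_Y$ does not lie over the restriction of $\lambda$ to $Z(Y)$, replace it
by an irreducible Brauer character that does. The product of the $\varphi_Y$ is
then an irreducible Brauer character of the central product $E$. Each prime in
$\rho_p(E)$ divides its degree with probability at least $a^{-2}$. By averaging,
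$|\rho_p(E)|\le sa^2$.

\smallskip
Finally, $R$ and $E$ commute, so $\rho_p(RE)=\rho_p(R)\cup\rho_p(E)$. Apply
Lemma~\ref{clifford} with $N=RE$. Every prime in $\rho_p(G)$ either lies in
$\rho_p(R)\cup\rho_p(E)\cup\pi(G/RE)$, or divides a member of $\cB(S)$ having at
most $s$ prime divisors, for some non-abelian simple section $S$ of $G/RE$.
Proposition~\ref{solv} and (ii)--(iv) now give $|\rho_p(G)|\le s^{O(s)}$.
\end{proof}

\begin{thebibliography}{MW0}

\bibitem[ADP]{ADP} Z. Akhlaghi, S. Dolfi, E. Pacifici, \emph{On Huppert's
rho-sigma conjecture}, J. Algebra 586 (2021), 537--560. Numbering as in
arXiv:2103.14316 (March 2021).

\bibitem[B]{B} C. Bonnaf\'e, \emph{Quasi-isolated elements in reductive groups},
Comm. Algebra 33 (2005), 2315--2337.

\bibitem[BR]{BR} C. Bonnaf\'e, R. Rouquier, \emph{Cat\'egories d\'eriv\'ees et
vari\'et\'es de Deligne--Lusztig}, Publ. Math. IH\'ES 97 (2003), 1--59.

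\bibitem[BMa]{BMa} M. Brou\'e, G. Malle, \emph{Th\'eor\`emes de Sylow
g\'en\'eriques pour les groupes r\'eductifs sur les corps finis}, Math. Ann. 292
(1992), 241--262.

\bibitem[BMi]{BMi} M. Brou\'e, J. Michel, \emph{Blocs et s\'eries de Lusztig
dans un groupe r\'eductif fini}, J. Reine Angew. Math. 395 (1989), 56--67.

\bibitem[BDK]{BDK} J. Brundan, R. Dipper, A. Kleshchev, \emph{Quantum linear
groups and representations of $\GL_n(\F_q)$}, Mem. Amer. Math. Soc. 149 (2001),
no. 706.

\bibitem[CE]{CE} M. Cabanes, M. Enguehard, \emph{Representation Theory of Finite
Reductive Groups}, Cambridge University Press, 2004.

\bibitem[Ca]{Ca} P.J. Cameron, \emph{Regular orbits of permutation groups on the
power set}, Discrete Math. 62 (1986), 307--309.

\bibitem[CM]{CM} P.J. Cameron, N.V. Maslova, \emph{Criterion of
unrecognizability of a finite group by its Gruenberg--Kegel graph}, J. Algebra
607 (2022), 186--213.

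\bibitem[CD]{CD} C. Casolo, S. Dolfi, \emph{Prime divisors of irreducible
character degrees and of conjugacy class sizes in finite groups}, J. Group
Theory 10 (2007), 571--583.

\bibitem[DM]{DM} F. Digne, J. Michel, \emph{Representations of Finite Groups of
Lie Type}, Cambridge University Press, 1991.

\bibitem[DJ]{DJ} R. Dipper, G. James, \emph{The $q$-Schur algebra}, Proc. London
Math. Soc. 59 (1989), 23--50.

\bibitem[Do]{Do} S. Donkin, \emph{On tilting modules for algebraic groups},
Math. Z. 212 (1993), 39--60.

\bibitem[Er]{Er} K. Erdmann, \emph{Decomposition numbers for symmetric groups
and composition factors of Weyl modules}, J. Algebra 180 (1996), 316--320.

\bibitem[Ev]{Ev} J.-H. Evertse, \emph{On equations in $S$-units and the
Thue--Mahler equation}, Invent. Math. 75 (1984), 561--584.

\bibitem[HM]{HM} G. Hiss, G. Malle, \emph{Low-dimensional representations of
special unitary groups}, J. Algebra 236 (2001), 745--767.

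\bibitem[H]{H} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[JK]{JK} E. Jabara, T.M. Keller, \emph{On Huppert's $\rho$-$\sigma$
conjecture for primes in the orders of elements}, arXiv:2610.25571.

\bibitem[J]{J} J.C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd
ed., American Mathematical Society, 2003.

\bibitem[LS]{LS} V. Landazuri, G.M. Seitz, \emph{On the minimal degrees of
projective representations of the finite Chevalley groups}, J. Algebra 32
(1974), 418--443.

\bibitem[MW0]{MW0} O. Manz, T.R. Wolf, \emph{Arithmetically long orbits of
solvable linear groups}, Illinois J. Math. 37 (1993), 652--665.

\bibitem[MW]{MW} O. Manz, T.R. Wolf, \emph{Representations of Solvable Groups},
Cambridge University Press, 1993.

\bibitem[Mo]{Mo} A. Moret\'o, \emph{A proof of Huppert's $\rho$-$\sigma$
conjectures for nonsolvable groups}, Int. Math. Res. Not. (2005), no. 54,
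3375--3383.

\bibitem[NT]{NT} G. Navarro, P.H. Tiep, \emph{Characters of relative $p'$-degree
over normal subgroups}, Ann. of Math. 178 (2013), 1135--1171.

\end{thebibliography}

\end{document}
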